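\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rbdd}{r_{\mathrm{bdd}}}
\newcommand{\raut}{r_{\mathrm{aut}}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\pmin}{\underline\pi}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{When Does the Social Learning Barrier Bind?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long-lived agents receive a private signal about a fixed state in every period and see their neighbors' actions. In a finite network, the long-run learning rate of the slowest agent is known to be bounded by a constant determined by the signals, whatever the strategies. We determine how fast agents can learn before this long run arrives, in every connected undirected network of bounded degree. Once agents beat the barrier, each of them contributes only a bounded amount of information. Mistake probabilities are then at least $\exp(-O(V(t)))$, where $V(t)$ is the size of the smallest ball of radius $t$, and a planner attains this bound up to a constant factor in time. Hence the barrier can be exceeded by any factor, forever in every infinite network and for $\Theta(n)$ periods in a network of $n$ agents. On $\ZZ^d$, the optimal mistake probability is $\exp(-\Theta(t^d))$. For finite networks and grids, we identify the leading constants. Rational agents can beat the barrier too. On an infinite grid of large communities, with two states and generic signals, they do so in every equilibrium.
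\end{abstract}

\section{Introduction}

How accurate can the decisions of a large population be after a given number of periods, if its members learn from each other only through those decisions? For a fixed group and a very long horizon, the answer is discouraging. Harel, Mossel, Strack, and Tamuz (2021) and Huang, Strack, and Tamuz (2024) show that the exponential rate at which rational agents stop making mistakes is bounded independently of their number. Brandl (2026) shows that this \emph{social learning barrier} holds for arbitrary strategies: the slowest agent's rate is at most $\rbdd$, the smallest Kullback--Leibler divergence between the distributions of a single signal in two states.

These results fix the network and let time go to infinity. In many applications, however, the population is far larger than the number of times anyone revises a decision. Huang et al.\ (2024) point out that their theorem leaves this range open, and that the answer is unclear when each agent has few neighbors. They explore it numerically for ten periods on the line. We give matching upper and lower bounds for this range. They show that the size and shape of the network, which do not affect the barrier, determine how fast learning can be.

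Let $p_t$ be the largest mistake probability of any agent in period $t$. Say that strategies \emph{sustain rate $r$} from period $\tau$ to period $T$ if $p_t\le e^{-rt}$ throughout that interval. Let $V(t)$ be the smallest number of agents within distance $t$ of any one agent.

Our first result (Theorem~\ref{thm:upper}) is a finite-time form of the barrier. If a rate above $\rbdd$ is sustained from $\tau$ to $T$, then $-\log p_T$ is at most a constant times $\tau V(T)$. In effect, each agent within reach contributes the signals she received before $\tau$ and almost nothing afterward. In a finite network, $V(T)$ stops growing and the barrier follows.

Our second result (Theorem~\ref{thm:lower}) shows that this is the only obstacle. In every connected undirected network of bounded degree, a planner can make $-\log p_t$ at least about $\rbdd\tau V(ct)$, for a constant $c>0$. On grids, $c$ can be replaced by any number below $1$. The difficulty is that communicating through actions requires making mistakes. Under our strategies, agents repeat their action as long as everyone nearby agrees. A disagreement sets off an alarm, and the agents who hear it hold a local vote based on fresh signals. Since a disagreement implies that someone is already wrong, communication is nearly as rare as the mistakes it repairs.

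We then turn to rational agents. On a grid of large communities with two states, every equilibrium sustains any rate below the \emph{average} of the two Kullback--Leibler divergences, whereas the barrier is their \emph{minimum} (Theorem~\ref{thm:eq}). With heavy-tailed signals, any given rate is sustained once communities are large enough. These rates last for a time proportional to the width of the grid, and forever if the grid is infinite.

Three conclusions follow. First, with $n$ agents the barrier binds only after order $n$ periods, and in infinite networks it never does. Second, learning from actions still wastes most information. On $\ZZ^d$, the optimal order of $-\log p_t$ is $t^d$, against $t^{d+1}$ when signals can be passed along links. Third, exceeding the barrier does not require a planner.

Section~\ref{sec:related} reviews earlier work, Section~\ref{sec:model} sets up the model, and Section~\ref{sec:bench} gives two benchmarks. Sections~\ref{sec:coord} and~\ref{sec:eq} state the results, Section~\ref{sec:outline} explains the arguments, and Section~\ref{sec:disc} discusses what remains open. The Appendix contains the proofs.

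\section{Related Work}\label{sec:related}

\subsection{Long-Run Rates in Finite Networks}

The closest paper is Brandl (2026). Besides proving the barrier, he shows that a planner can approach it in large strongly connected networks. Our proof of Theorem~\ref{thm:upper} builds on his idea of bounding, by a change of measure, the probability that an agent is the first to leave a consensus. His argument conditions on one history of the entire population, whose probability is positive but not quantified. We use a separate random time for each agent, which gives a sharp cost per agent.

Two recent papers bound equilibrium rates from below. Rospuskova (2026) shows that myopic agents with symmetric signals learn strictly faster than in autarky. Liu (2026) proves a strict improvement for patient agents in complete networks. For symmetric binary signals, he finds the exact rate, which stays below $\rbdd$ and converges to it as the group grows. Both papers concern the long run in a fixed finite network.

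\subsection{Infinite Networks}

Mossel, Sly, and Tamuz (2014, 2015) study whether rational agents with a single initial signal eventually learn the state in large or infinite networks. In the single-signal model, Kanoria and Tamuz (2013) obtain doubly exponential convergence for majority dynamics on trees. Fast learning in tree-like networks is therefore to be expected. Theorem~\ref{thm:lower} needs no expansion and applies even to the line.

\subsection{Distributed Computing}

Several ingredients of our strategies come from other fields. Eroding islands of errors is a theme of Toom (1980) and G\'acs (2001), and is used for density classification by Bu\v{s}i\'c et al.\ (2013). Voting protocols that are silent when neighbors agree appear in Wolff and Schuster (2004). Clustering a graph and pipelining computations along trees are standard (Peleg, 2000). Retesting only when a first test is inconclusive follows Yamamoto and Itoh (1979). What is specific to our problem is that sending a message is itself a mistake.

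\section{The Model}\label{sec:model}

The set of agents $N$ is finite or countably infinite, and $n=|N|$. Periods are $t=1,2,\dots$. The state $\omega$ is drawn from a finite set $\Omega$ with at least two elements. Its prior has full support, and $\pmin$ is the smallest prior probability. We write $\PP_f$ and $\EE_f$ for probability and expectation given $\omega=f$.

\subsection{Agents' Payoffs}

In each period, agent $i$ takes an action $a^i_t$ from a countable set $A$ and receives the unobserved utility $u(a^i_t,\omega)$. Each state $f$ has a unique optimal action $a_f$, and these actions are distinct. Any action other than $a_\omega$ is a \emph{mistake}.

\subsection{Agents' Information}

Before acting in period $t$, agent $i$ receives a private signal $x^i_t$ in a standard Borel space. Given $\omega=f$, signals are independent across agents and periods and have distribution $\mu_f$. These distributions are distinct and mutually absolutely continuous. For $f\ne g$, let
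\[
\ell_{f,g}=\log\frac{d\mu_f}{d\mu_g},\qquad L^i_{f,g,t}=\sum_{s\le t}\ell_{f,g}(x^i_s),\qquad m_{f,g}=\EE_f[\ell_{f,g}].
\]
We assume that $\EE_f|\ell_{f,g}|^{1+\zeta}<\infty$ for some $\zeta>0$ and all $f\ne g$, and we put
\[
\rbdd=\min_{f\ne g}m_{f,g},\qquad \rmax=\max_{f\ne g}m_{f,g}.
\]
Constants may depend on the prior and the signal distributions without mention.

Agent $i$ also sees all past actions of the agents in her neighborhood $N^i\ni i$. The network is commonly known. It has \emph{degree at most $\Delta$} if $|N^i|\le\Delta$ for all $i$, and it is \emph{undirected} if $j\in N^i$ implies $i\in N^j$. Let $\dist(i,j)$ be the length of a shortest path from $i$ to $j$ along which each agent observes the next. For real $y\ge0$, let
\[
B^i(y)=\{j:\dist(i,j)\le y\},\qquad V^i(y)=|B^i(y)|,\qquad V(y)=\min_i V^i(y).
\]
Then $V^i(y)\le\Delta^y$. In a connected undirected network, $V(y)\ge\min\{n,y\}$.

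\subsection{Agents' Strategies}

A strategy maps an agent's information in each period measurably to an action. Private randomization is covered by adding an uninformative component to the signals. Given a strategy profile, let
\[
p_t=\sup_{i\in N}\PP(a^i_t\ne a_\omega).
\]
The profile's \emph{learning rate} is $\liminf_t-\frac1t\log p_t$. In a finite network, this is the rate of the slowest agent. The profile \emph{sustains rate $r$ on $[\tau,T]$} if $p_t\le e^{-rt}$ for all periods $t$ with $\tau\le t\le T$.

\subsection{Leading Example}

There are two states, and each signal is binary and correct with probability $q>\frac12$. Then $\rbdd=\rmax=(2q-1)\log\frac q{1-q}$. The agents are the points of $\ZZ^d$ and observe their nearest neighbors, so $V(t)\sim 2^dt^d/d!$.

\section{Autarky and Relayed Signals}\label{sec:bench}

By Chernoff's theorem, the best estimate of the state from $t$ signals is wrong with probability $e^{-\raut t+o(t)}$ for some $\raut>0$ (see Dembo and Zeitouni, 2010). This is what an agent can achieve alone.

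Now suppose that agents could pass on all their information along one link per period. In period $t$, agent $i$ would know $W=\sum_{y=0}^{t-1}V^i(y)$ signals, and her smallest possible mistake probability would be $e^{-\raut W+o(W)}$. In a connected finite network, $W\sim nt$. On $\ZZ^d$, $W$ has order $t^{d+1}$.

\section{Coordinated Learning}\label{sec:coord}

We first allow arbitrary strategies. The following bound holds in every period and in every network of bounded degree, whether or not it is finite, connected, or undirected.

\begin{theorem}[Each agent's contribution is bounded]\label{thm:upper}
Let $f\ne g$, $r>m_{f,g}$, $\epsilon>0$, and $\Delta\ge2$. There is $\tau_0$ such that the following holds in every network of degree at most $\Delta$ and for all periods $T\ge\tau\ge\tau_0$. If a strategy profile sustains rate $r$ on $[\tau,T]$, then for every agent $i$,
\[
\PP(a^i_T\ne a_\omega)\ge\exp\bigl(-(m_{g,f}+\epsilon)\,\tau\,V^i(T)\bigr).
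\]
\end{theorem}

The theorem applies to some pair of states whenever $r>\rbdd$. If $r>\rmax$, it applies to every pair, and $m_{g,f}$ can be replaced by $\rbdd$. In a finite network, the right-hand side is bounded away from zero, so no rate above $\rbdd$ can be sustained forever. This recovers Brandl's barrier for our signals. The next result shows that the bound can be attained.

\begin{theorem}[Coordination attains the bound]\label{thm:lower}
Let $r>0$, $0<\epsilon<\min\{\rbdd,\frac12\}$, and $\Delta\ge2$. There are $c>0$, $n_0$, and $\tau_0$ such that for every connected undirected network of degree at most $\Delta$ with $n_0\le n\le\infty$ and every $\tau\ge\tau_0$, some strategy profile has the following properties.
\begin{enumerate}
\item[(i)] It sustains rate $r$ on $[\tau,(\rbdd-\epsilon)\tau n/r]$.
\item[(ii)] $p_t\le\exp\bigl(-(\rbdd-\epsilon)\,\tau\,V(ct)\bigr)$ for all $t\ge\tau/c$.
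\item[(iii)] If $n=\infty$ and $\sup_yV(2y)/V(y)<\infty$, then for all large $t$,
\[
p_t\le\exp\bigl(-(\rbdd-\epsilon)\,\tau\,V((1-\epsilon)t)\bigr).
\]
\end{enumerate}
The profile uses only the actions $a_f$, $f\in\Omega$.
\end{theorem}

Together, the two theorems say how long a finite population can stay ahead of the barrier.

\begin{corollary}[Finite networks]\label{cor:finite}
Fix $r>\rbdd$, $\epsilon>0$, and $\Delta$, and let $n<\infty$ and $\tau$ be large enough. In any connected undirected network with $n$ agents and degree at most $\Delta$, let $T^*$ be the last period $T$ such that some profile sustains rate $r$ on $[\tau,T]$. Then
\[
(\rbdd-\epsilon)\frac{\tau n}{r}\le T^*\le(\rmax+\epsilon)\frac{\tau n}{r}.
\]
If $r>\rmax$, the upper bound holds with $\rbdd$ in place of $\rmax$.
\end{corollary}

With the signals of the leading example, a rate of ten times the barrier can thus be sustained from period $\tau$ until about period $\tau n/10$, and no longer. This horizon is the same on a line, a grid, or an expander. The shape of the network determines how quickly mistakes become rare before then.

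\begin{corollary}[Infinite networks]\label{cor:infinite}
Consider an infinite connected undirected network of bounded degree.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for every $K$, some profile has $p_t\le e^{-KV(ct)}$ for all large $t$. In particular, arbitrarily high learning rates are achievable.
\item[(b)] No profile has $-\log p_t/V(t)\to\infty$.
\item[(c)] Let the network be $\ZZ^d$ and let $r>\rmax$. Let $K^*(\tau)$ be the supremum of $\liminf_t-\log p_t/V(t)$ over profiles that sustain rate $r$ on $[\tau,\infty)$. Then $K^*(\tau)/\tau\to\rbdd$ as $\tau\to\infty$.
\end{enumerate}
\end{corollary}

On $\ZZ^d$, the mistake probability $\exp(-Kt^d)$ is therefore achievable for every $K$, and no higher order is. For $d\ge2$, the learning rate can be infinite. On the line, every finite rate can be exceeded, but each profile has a finite rate. This applies to the myopic agents in the computation of Huang et al.\ (2024), who all have the same mistake probability. It proves that their learning rate on the infinite line is finite, as the first ten periods suggested.

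\section{Equilibrium Learning}\label{sec:eq}

In this section, $A$ is finite and agents have a discount factor $\delta\in[0,1)$. For $\delta>0$, an \emph{equilibrium} is a Nash equilibrium for the payoffs $\sum_t\delta^{t-1}\EE[u(a^i_t,\omega)]$. For $\delta=0$, it is a profile in which each action almost surely maximizes expected flow utility given the agent's information.

The \emph{village grid} with dimension $d$, width $w\le\infty$, and village size $\nu$ has a village of $\nu$ agents at each point of $(\ZZ/w\ZZ)^d$, or of $\ZZ^d$ if $w=\infty$. Each agent observes everyone in her own village and in the adjacent villages. All observation is mutual, so the feedback that causes groupthink is present on every link.

\begin{theorem}[Rational agents beat the barrier]\label{thm:eq}
Let $\Omega=\{f,g\}$, $d\ge2$, and $r>0$. Assume that either
\begin{enumerate}
\item[(a)] $r<\frac12(m_{f,g}+m_{g,f})$, or
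\item[(b)] for some $\alpha<d$ and all large $y$, both $\PP_f(\ell_{f,g}>y)$ and $\PP_g(\ell_{g,f}>y)$ are at least $y^{-\alpha}$.
\end{enumerate}
Then for every large enough $\nu$ and every $\delta\in[0,1)$, there is $\tau$ such that, for every width $w\le\infty$, every equilibrium on the village grid sustains rate $r$ on $[\tau,w/4]$.
\end{theorem}

Part (a) goes beyond the barrier whenever $m_{f,g}\ne m_{g,f}$. Suppose, for example, that good news arrives with probability $\frac12$ in one state and $0.001$ in the other. Then $\rbdd\approx0.69$, while the average divergence is about $1.72$. The ratio grows without bound as false news becomes rarer.

Part (b) places no restriction on $r$. For an example, let $\mu_f$ have density proportional to $\min\{1,e^x\}|x|^{-5/2}$ on $\{|x|\ge1\}$, and let $\mu_g$ be its mirror image, so that $\ell_{f,g}(x)=x$. With these signals, the learning rate in every finite network is at most $\rbdd<\infty$ by Theorem~\ref{thm:upper}. Yet equilibrium rates on infinite two-dimensional village grids tend to infinity with the village size.

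If we may choose a directed network, no further condition on the states or signals is needed, and rational agents nearly attain the longest horizon that Theorem~\ref{thm:upper} permits. The proof is the familiar recursive majority argument for trees.

\begin{proposition}\label{prop:butterfly}
For all $r>0$, $\epsilon\in(0,1)$, and $\delta\in[0,1)$, there are $\Delta$, $\tau$, and arbitrarily large finite strongly connected networks of degree at most $\Delta$ in which every equilibrium sustains rate $r$ on $[\tau,n^{1-\epsilon}]$.
\end{proposition}

\section{Proof Outlines}\label{sec:outline}

\subsection{About the Proof of Theorem~\ref{thm:upper}}

Signals that are typical of state $f$ for $t$ periods have probability about $e^{-m_{f,g}t}$ in state $g$. If mistakes in state $g$ are rarer than that, such signals cannot make an agent leave a consensus on $a_g$. We show that each agent reaches a time after which her neighborhood plays $a_g$ and she is unresponsive in this sense. In state $g$, this time is typically close to $\tau$. To reproduce the same actions in state $f$, it suffices that each agent's signals mimic state $g$ up to her own time. This costs about $m_{g,f}\tau$ in log-probability per agent, and at most $V^i(T)$ agents can affect $a^i_T$.

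\subsection{About the Proof of Theorem~\ref{thm:lower}}

Each agent holds a guess of the state, her label. Time is divided into stages of geometrically increasing length. In each stage, the network is partitioned into cells whose radius is a small fraction of the stage length, and cells near a disagreement replace their labels by a vote. A label can then be wrong only if many labels around it are wrong. Each wrong label goes back to a wrong vote, and different votes use different signals. So the probability that a given set of agents is entirely wrong is exponentially small in its size.

\subsection{About the Proof of Theorem~\ref{thm:eq}}

In state $g$, a large village favors $a_f$ with probability at most about $e^{-m_{g,f}t}$. In state $f$, most members of an adjacent village hold private evidence of about $m_{f,g}t$ for $f$. The two amounts add up, so they fail to follow with probability at most about $e^{-(m_{f,g}+m_{g,f})t}$. If no such failure occurs between periods $t/2$ and $t$, a wrong village in period $t$ requires four distant villages to be wrong in period $t/2$, and these events are independent. With heavy tails, it is enough to trace the correct action back to one exceptionally well-informed agent.

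\section{Discussion}\label{sec:disc}

\begin{remark}[Uniformity across agents]
Our results concern the least accurate agent in each period. This matters in infinite networks. If each agent only had to be accurate from some personal date onward, the planner could use ever more distant agents as pure messengers. The strategies in Theorem~\ref{thm:lower} sacrifice no one after period $\tau$.
\end{remark}

\begin{remark}[Assumptions]
Brandl's long-run bound allows signals to be correlated across agents, whereas we use independence. Theorem~\ref{thm:lower} needs two-way links for its votes. In networks of exponential growth, it shows that optimal learning is doubly exponential but does not identify the best constant $c$.
\end{remark}

\begin{remark}[The equilibrium speed on grids]
We do not know whether rational agents on $\ZZ^d$, $d\ge2$, attain the planner's order $t^d$. For symmetric light-tailed signals, including those of the leading example, Theorem~\ref{thm:eq} only gives rates arbitrarily close to $\rbdd$. Going further seems to require ruling out that a rare local event persuades a large region of the wrong state.
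\end{remark}

\appendix
\section*{APPENDIX}

\section{Preliminaries}

We use three elementary estimates throughout.

\begin{lemma}\label{lem:basic}
Let $0<\eta<\rbdd$. There is $c_\eta>0$ such that for all $f\ne g$, $t$, and $y$:
\begin{enumerate}
\item[(a)] $\PP_g(L^i_{f,g,t}\ge y)\le e^{-y}$.
\item[(b)] $\PP_f(L^i_{f,g,t}\le(m_{f,g}-\eta)t)\le e^{-c_\eta t}$. Hence, in each state, a maximum-likelihood estimate based on $t$ signals is wrong with probability at most $|\Omega|e^{-c_\eta t}$.
\item[(c)] If $k$ independent events each have probability at most $q$, then at least $\beta k$ of them occur with probability at most $(2q^\beta)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Markov's inequality, since a likelihood ratio has mean one. The function $z\mapsto\EE_f[e^{-z\ell_{f,g}}]$ is finite on $[0,1]$ and has right derivative $-m_{f,g}$ at $0$. So $e^{z(m_{f,g}-\eta)}\EE_f[e^{-z\ell_{f,g}}]<1$ for small $z>0$, and Markov's inequality gives (b). Part (c) is a union bound over subsets of the events.
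\end{proof}

\section{Omitted Proofs From Section~\ref{sec:coord}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\rho\in(m_{f,g},r)$. Constants and lower bounds on $\tau$ below do not depend on the network, the strategies, or $T$. By assumption, $\PP_g(a^j_t\ne a_g)\le e^{-rt}/\pmin$ for all $j$ and all $t\in[\tau,T]$. We write $\mu_f$ and $\mu_g$ also for the product measures on sequences of one agent's signals.

Agent $j$'s \emph{record} $I^j_s$ at time $s\le T$ consists of her signals and the actions of $N^j$ up to and including period $s$. Take any possible value $I$ of the record, and feed her strategy with $I$, with further signals $y=(y_{s+1},\dots,y_T)$, and with the action $a_g$ for all members of $N^j$ after period $s$. For $s<t\le T$, let $D_t(I)$ be the set of $y$ for which $t$ is the first period after $s$ in which the strategy prescribes an action other than $a_g$. This set depends only on $y_{s+1},\dots,y_t$. Call $I$ \emph{calm} if $\mu_f(\bigcup_tD_t(I))\le\frac12$.

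\step{Step 1: Records are usually calm.} We show that there is a constant $C$ such that, for large $\tau$ and all $s\in[\tau,T]$,
\begin{equation}\label{eq:calm}
\PP_g(I^j_s\text{ is not calm})\le Ce^{-(r-\rho)s}.
\end{equation}
Consider the modified play in which $j$ is forced to take $a_g$ after period $s$. Let $G$ be the event that, in this play, all of $N^j$ take $a_g$ in periods $s+1,\dots,T$. The event $G$ and the record $I=I^j_s$ are functions of the signals other than $x^j_{s+1},x^j_{s+2},\dots$. If $G$ occurs and $j$'s later signals lie in $D_t(I)$, then by induction the actual and the modified play agree before period $t$, and $a^j_t\ne a_g$. Independence gives
\begin{equation}\label{eq:defect}
\PP_g(a^j_t\ne a_g\mid I)\ge\PP_g(G\mid I)\,\mu_g(D_t(I)).
\end{equation}
Let
\[
Z=\sum_{l\in N^j}\sum_{t=s+1}^Te^{\rho t}\one\{a^l_t\ne a_g\}.
\]
If $Z<1$, the two plays agree and $G$ occurs. So whenever $\EE_g[Z\mid I]\le\frac18$, we have $\PP_g(G\mid I)\ge\frac12$, and~\eqref{eq:defect} yields $\sum_te^{\rho t}\mu_g(D_t(I))\le\frac14$. A change of measure gives
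\[
\mu_f\Bigl(\bigcup_tD_t(I)\Bigr)\le\mu_f\Bigl(\exists t>s:\sum_{t'=s+1}^t\ell_{f,g}(y_{t'})>\rho t\Bigr)+\sum_te^{\rho t}\mu_g(D_t(I)).
\]
The first term is at most $\PP_f(\sup_k(L^j_{f,g,k}-\rho k)>\rho\tau)$. The supremum is almost surely finite by the strong law of large numbers, so this term is at most $\frac14$ for large $\tau$. Hence $I$ is almost surely calm when $\EE_g[Z\mid I]\le\frac18$. By Markov's inequality, the left-hand side of~\eqref{eq:calm} is at most $8\EE_g[Z]\le(8\Delta/\pmin)\sum_{t>s}e^{-(r-\rho)t}$, which proves the claim.

\step{Step 2: A change of measure for each agent.} Let $U=B^i(T-1)$ and $T_j=T-\dist(i,j)$. Let $H$ be the collection of actions $a^j_t$ with $j\in U$ and $t\le T_j$. It takes countably many values and includes $a^i_T$. Since $T_l\ge T_j-1$ for $l\in N^j$, it also includes all actions that $j$ sees before acting in period $T_j$. For a value $h$ of $H$, let $S^j(h)$ be the set of $j$'s signal sequences for which her strategy, fed with the actions in $h$, reproduces her own actions in $h$. By induction over periods,
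\begin{equation}\label{eq:rect}
\{H=h\}=\bigcap_{j\in U}\{x^j\in S^j(h)\}.
\end{equation}

Given $h$ and a signal sequence $x$ for $j$, let $\theta_j(h,x)$ be the smallest $s\ge\tau$ such that either $s\ge T_j$, or both of the following hold:
\begin{itemize}
\item the record at time $s$ formed from $x$ and $h$ is calm;
\item in $h$, all of $N^j$ take $a_g$ in periods $s+1,\dots,T_j-1$, and $j$ takes $a_g$ in period $T_j$.
\end{itemize}
For fixed $h$, whether $\theta_j(h,x)=s$ depends only on $x_{\le s}$. Let $F_s$ be the set of sequences $x$ with $\theta_j(h,x)=s$ that reproduce $j$'s actions in $h$ up to period $\min\{s,T_j\}$. The sets $F_s$ are disjoint and cover $S^j(h)$, and $F_s$ depends only on $x_{\le s}$. Given any prefix $x_{\le s}$ from $F_s$, the conditional $\mu_f$-probability of $S^j(h)$ is at least $\frac12$, because either $s\ge T_j$ or the record is calm. Therefore
\[
\mu_f(S^j(h))\ge\frac12\sum_s\mu_f(F_s)=\frac12\sum_s\int_{F_s}e^{-L^j_{g,f,s}}\,d\mu_g\ge\frac12\int_{S^j(h)}e^{-L^j_{g,f,\theta_j(h,x)}}\,d\mu_g(x).
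\]
Write $\theta_j=\theta_j(H,x^j)$, $Y_j=L^j_{g,f,\theta_j}$, and $E=\{a^i_T=a_g\}$. Multiply the last inequality over $j\in U$ using~\eqref{eq:rect}, sum over the values $h$ that make up $E$, and apply Jensen's inequality. This gives
\begin{equation}\label{eq:jensen}
\PP_f(E)\ge2^{-|U|}\,\EE_g\bigl[\one_Ee^{-\sum_jY_j}\bigr]\ge2^{-|U|}\,\PP_g(E)\exp\Bigl(-\sum_{j\in U}\EE_g[Y_j\mid E]\Bigr).
\end{equation}

\step{Step 3: The cost per agent.} If $\theta_j>s\ge\tau$, then $s<T$, and either $I^j_s$ is not calm or some member of $N^j$ deviates from $a_g$ in a period in $(s,T]$. By~\eqref{eq:calm}, $\PP_g(\theta_j>s)\le C'e^{-(r-\rho)s}$ for a constant $C'$. Also, $\PP_g(E^c)\le e^{-r\tau}/\pmin$. Now
\[
Y_j\one_E\le L^j_{g,f,\tau}+\sum_{s\le\tau}|\ell_{g,f}(x^j_s)|\,\one_{E^c}+\sum_{s\ge\tau}|\ell_{g,f}(x^j_{s+1})|\,\one\{\theta_j>s\}.
\]
By H\"older's inequality and the moment assumption, the expectations of both sums tend to zero as $\tau\to\infty$, uniformly in all other data. So for large $\tau$, we have $\PP_g(E)\ge\frac12$ and $\EE_g[Y_j\mid E]\le(m_{g,f}+\epsilon/2)\tau$. By~\eqref{eq:jensen},
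\[
\PP(a^i_T\ne a_\omega)\ge\pmin\,\PP_f(E)\ge\frac{\pmin}2\,2^{-|U|}e^{-(m_{g,f}+\epsilon/2)\tau|U|}\ge e^{-(m_{g,f}+\epsilon)\tau|U|}
\]
for large $\tau$. Since $|U|\le V^i(T)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\eta\in(0,\epsilon/6)$ with $(1-\eta)^2(\rbdd-\eta)>\rbdd-\epsilon/2$, and an integer $b\ge4$ with $c_\eta\eta b\ge6(\rbdd+1)$. Let $K=(\rbdd-\epsilon/2)\tau$. Throughout, $\tau$ is large, with a threshold that does not depend on the network.

\step{Step 1: Cells and polls.} For an integer $R\ge1$, choose a maximal set of \emph{centers} at pairwise distance greater than $2R$. Assign each agent to a nearest center, breaking ties by a fixed enumeration of the centers. This partitions $N$ into \emph{cells of scale $R$}. A cell contains the ball of radius $R$ around its center and lies within the ball of radius $2R$. It also contains every shortest path from a member to the center. So a cell $Q$ has a spanning tree of depth at most $2R$, and $V(R)\le|Q|\le\Delta^{2R}$.

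Every agent holds a \emph{label} in $\Omega$. She sends the bit $0$ by taking the optimal action for her label, and the bit $1$ by taking the optimal action for another state. Neighbors who know her label can read the bit.

Suppose each member of a cell has a \emph{report}, which is a state or blank. A \emph{poll} informs all members of the number of reports for each state, as follows. Fix a state. Its count has at most $J=\lceil2R\log_2\Delta\rceil+1$ binary digits. In period $2R-y+l$ of the poll, an agent at depth $y$ sends the $l$th least significant digit of the count in her subtree. She can compute it because she has already received the first $l$ digits from each child. After $2R+J$ periods, the center passes the total down the tree, one digit per period, which takes at most as long again. Doing this for each state takes at most $\gamma R$ periods in all, where $\gamma\ge1$ depends only on $\Delta$ and $|\Omega|$.

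\step{Step 2: The strategies.} Stage $0$ consists of the periods up to $t_0=b\tau$ and uses cells of scale $R_0=\lfloor\eta\tau/(2\gamma)\rfloor$. All agents start with the same arbitrary label. Let $\tau'=\lfloor(1-\eta)\tau\rfloor$. Agent $i$ reports $g$ if $L^i_{g,f,\tau'}\ge(\rbdd-\eta)\tau'$ for all $f\ne g$, and reports blank if there is no such $g$. Each cell then holds a poll, which ends before period $\tau$. The cell is \emph{confident} in $g$ if at least a fraction $1-\eta$ of its members report $g$. In that case, they adopt label $g$ and take $a_g$ until $t_0$. A cell that is not confident holds a second poll after period $(b-1)\tau$. Each member reports a maximum-likelihood estimate based on her signals from periods $\tau+1,\dots,(b-1)\tau$, and all adopt the most frequent report, with ties broken by a fixed rule. In either case, we call the adopted label the cell's \emph{verdict}.

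For $k\ge1$, let
\[
M_k=\lceil\eta t_{k-1}\rceil,\quad t_k=t_{k-1}+M_k,\quad D_k=\lfloor(1-\eta)M_k\rfloor,\quad R_k=\Bigl\lfloor\frac{\eta M_k}{\gamma+5}\Bigr\rfloor.
\]
For large $\tau$, we have $M_k\le2\eta t_{k-1}$, $D_k\ge(1-2\eta)M_k\ge\eta t_{k-1}/2$, and $1\le R_k\le D_k/4$. Stage $k$ consists of periods $t_{k-1}+1,\dots,t_k$ and uses cells of scale $R_k$. An agent's report in this stage is a maximum-likelihood estimate based on her signals from its first $D_k$ periods. The \emph{verdict} of a cell is its members' most frequent report, whether or not a poll takes place. The stage has four phases.
\begin{enumerate}
\item For one period, everyone takes the action for her label, which reveals the label to her neighbors. An agent who sees a label different from her own becomes \emph{alarmed}.
\item For $D_k$ periods, alarmed agents send $1$, and anyone who receives a $1$ becomes alarmed.
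\item For $4R_k$ periods, the same rule applies, but only bits from one's own cell count. Afterward, either all or none of the members of a cell are alarmed.
\item Alarmed cells hold a poll. At the end of the stage, their members adopt the verdict as their label and cease to be alarmed.
\end{enumerate}
At all other times, agents send $0$. The phases fit into the stage because $1+D_k+(4+\gamma)R_k\le M_k$. We record three properties.
\begin{enumerate}
\item[(P1)] If agent $i$ is not alarmed in stage $k\ge1$, then everyone in $B^i(D_k)$ had her label at the start of the stage. Otherwise, a shortest path to an agent with a different label would contain a disagreement, and the alarm would reach $i$.
\item[(P2)] After stage $k\ge0$, labels are constant on each cell of that stage. For cells that are not alarmed, this follows from (P1) and $4R_k\le D_k$.
\item[(P3)] If all labels in $B^i(M_k)$ are correct at the start of stage $k\ge1$, then $i$ is not alarmed and makes no mistake in that stage.
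\end{enumerate}

\step{Step 3: Verdicts are reliable.} Fix the true state $f$. In the first poll of stage $0$, an agent fails to report $f$ with probability at most $|\Omega|e^{-c_\eta\tau'}$. By Lemma~\ref{lem:basic}(c), a cell $Q$ fails to be confident in $f$ with probability at most $e^{-\eta c_\eta\tau|Q|/2}$. Let $n_0=\lceil2rb/(\eta c_\eta)\rceil$. Since $|Q|\ge\min\{n,R_0\}\ge n_0$,
\begin{equation}\label{eq:early}
p_t\le e^{-rb\tau}\le e^{-rt}\qquad\text{for }\tau\le t\le t_0.
\end{equation}

Next, we claim that for every cell $Q$ of any stage $k\ge0$,
\begin{equation}\label{eq:verdict}
\PP_f(\text{the verdict of }Q\text{ is wrong})\le2^{-k-1}e^{-(K+1)|Q|}.
\end{equation}
For $k=0$, a wrong verdict requires confidence in a wrong state, or that at least half of the second reports are wrong. By Lemma~\ref{lem:basic}, the probability of this is at most
\[
|\Omega|\bigl(2e^{-(1-\eta)(\rbdd-\eta)\tau'}\bigr)^{|Q|}+\bigl(2|\Omega|^{1/2}e^{-c_\eta(b-2)\tau/2}\bigr)^{|Q|},
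\]
and the choice of $\eta$ and $b$ gives~\eqref{eq:verdict}. For $k\ge1$, the probability is at most
\begin{equation}\label{eq:late}
\bigl(2|\Omega|^{1/2}e^{-c_\eta D_k/2}\bigr)^{|Q|}\le e^{-c_\eta D_k|Q|/3}.
\end{equation}
This implies~\eqref{eq:verdict}, because $c_\eta D_k/3\ge(\rbdd+1)\tau(1+\eta)^{k-1}\ge K+k+2$.

\step{Step 4: Large sets are rarely wrong.} We show that for every finite $U\subset N$ and every $k\ge0$,
\begin{equation}\label{eq:set}
\PP_f(\text{all labels in }U\text{ are wrong after stage }k)\le e^{-K|U|}.
\end{equation}
Let $\mathcal Q$ be the collection of cells of stages $0,\dots,k$ that meet $U$, where cells of different stages count as different. Let $k(Q)$ be the stage of $Q$. The verdicts of these cells depend on disjoint sets of signals and are thus independent. Every label is the verdict of a cell containing its holder. So on the event in~\eqref{eq:set}, the cells with wrong verdicts cover $U$. Their sizes then sum to at least $|U|$. By~\eqref{eq:verdict} and a union bound over covers, the probability is at most
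\[
\sum_{\substack{\mathcal Q'\subset\mathcal Q\\ \mathcal Q'\text{ covers }U}}\ \prod_{Q\in\mathcal Q'}2^{-k(Q)-1}e^{-(K+1)|Q|}\le e^{-(K+1)|U|}\prod_{Q\in\mathcal Q}\bigl(1+2^{-k(Q)-1}\bigr).
\]
At most $|U|$ cells of each stage meet $U$, so the last product is at most $e^{|U|}$. This proves~\eqref{eq:set}.

\step{Step 5: Parts (i) and (ii).} Let $c=\eta^2/(8b(\gamma+5))$, and let $t>t_0$ be a period in stage $k+1$. Then $R_k\ge ct$, since $t\le2b\tau$ if $k=0$ and $t\le2t_{k-1}$ if $k\ge1$. By (P2) and~\eqref{eq:set}, any given label is wrong after stage $k$ with probability at most $e^{-KV(ct)}$. By (P3) and $M_{k+1}\le t$,
\[
p_t\le\min\{n,\Delta^t\}\,e^{-KV(ct)}.
\]
We have $\log\min\{n,\Delta^t\}\le(\Delta/c)\min\{n,ct\}\le(\Delta/c)V(ct)$. If $\epsilon\tau/2\ge\Delta/c$, the bound in (ii) therefore holds for all $t>t_0$. This proves (ii), as $\tau/c>t_0$. If also $(\rbdd-\epsilon)\tau c\ge r$, then $(\rbdd-\epsilon)\tau\min\{n,ct\}\ge rt$ for all $t\le(\rbdd-\epsilon)\tau n/r$. Together with~\eqref{eq:early}, this proves (i).

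\step{Step 6: Part (iii).} Let $t$ be a large period in stage $k+1$, and let $l$ be the first index with $t_l\ge\eta t$. Then $t_l\le2\eta t$ and $t_k\ge(1-2\eta)t$, so
\[
t\ge D_{l+1}+\dots+D_k\ge(1-2\eta)(1-4\eta)t\ge(1-\epsilon)t.
\]
Fix an agent $j$. Let $F$ be the event that some cell of a stage in $\{l+1,\dots,k\}$ meets $B^j(t)$ and has a wrong verdict. There are at most $t\Delta^t$ such cells. Their stages have length at least $\eta^2t$, so~\eqref{eq:late} gives
\[
\PP_f(F)\le t\Delta^t\exp\bigl(-c_1tV(c_1t)\bigr)
\]
for some $c_1>0$ that does not depend on $t$. By the assumption in (iii), $V(t)/V(c_1t)$ is bounded and $V(t)\ge t$. Hence $\PP_f(F)\le e^{-KV(t)}$ for large $t$.

Suppose that $F$ does not occur and that all labels in $B^j(y)$ are wrong after stage $k'$, where $y\le t$ is an integer and $l<k'\le k$. No agent in this ball was alarmed in stage $k'$, since she would have adopted a correct verdict. By (P1), all labels in $B^j(y+D_{k'})$ were wrong after stage $k'-1$. Starting from $y=0$ and $k'=k$, we see that if $j$'s label is wrong after stage $k$, then either $F$ occurs or all labels in $B^j((1-\epsilon)t)$ are wrong after stage $l$. By~\eqref{eq:set} and (P3),
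\[
p_t\le2\Delta^te^{-KV((1-\epsilon)t)}.
\]
Since $V((1-\epsilon)t)\ge t/2$, this gives (iii) when $\epsilon\tau/4\ge\log(2\Delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The lower bound is Theorem~\ref{thm:lower}(i), applied with a smaller $\epsilon$ to absorb rounding. If rate $r$ is sustained on $[\tau,T]$ and $m_{f,g}<r$, then Theorem~\ref{thm:upper} gives $rT\le(m_{g,f}+\epsilon)\tau n$. Such a pair exists because $r>\rbdd$. If $r>\rmax$, we may choose it with $m_{g,f}=\rbdd$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Part (a) follows from Theorem~\ref{thm:lower}(ii), since $c$ does not depend on $\tau$ and $V(ct)\ge ct$. For (b), suppose that $-\log p_t/V(t)\to\infty$. As $V(t)\ge t$, the profile sustains rate $\rmax+1$ on $[\tau,\infty)$ for some $\tau\ge\tau_0$. Theorem~\ref{thm:upper}, applied in each period $T$ to an agent with $V^i(T)=V(T)$, shows that $-\log p_T/V(T)$ is bounded, a contradiction. In (c), the upper bound is Theorem~\ref{thm:upper}. The lower bound follows from Theorem~\ref{thm:lower}(i) and (iii), since $V((1-\epsilon)t)/V(t)\to(1-\epsilon)^d$.
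\end{proof}

\section{Omitted Proofs From Section~\ref{sec:eq}}

The only property of equilibrium we use is that a sufficiently confident agent acts on her belief. Versions of this fact appear in Huang et al.\ (2024) and Liu (2026).

\begin{lemma}\label{lem:conf}
There is $\xi\in(0,\frac12)$, depending only on $u$ and $\delta$, such that in any equilibrium, an agent whose posterior probability of a state $f$ exceeds $1-\xi$ almost surely takes $a_f$. Consequently, for any estimate $\hat\omega$ based on agent $i$'s information in period $t$,
\[
\PP(a^i_t\ne a_\omega)\le\PP(\hat\omega\ne\omega)/\xi.
\]
\end{lemma}

\begin{proof}
Let $\underline u>0$ and $\overline u$ be the smallest and largest flow losses from a mistake. If the posterior of $f$ is $1-y$, an action other than $a_f$ causes an expected loss of at least $(1-y)\underline u$ in the current period. Taking $a_f$ forever causes a total discounted loss of at most $y\overline u/(1-\delta)$. For small $y$, this is a profitable deviation, which proves the first claim.

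Now let $1-y$ be the largest posterior probability of any state. The conditional probability of a mistake is $y$ if $y<\xi$ and at most $1\le y/\xi$ otherwise. The conditional probability that $\hat\omega$ is wrong is at least $y$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:eq}, there are two states and the network is a village grid. Every statement also holds with $f$ and $g$ exchanged. Let $\Lambda^j_t$ be the log-likelihood ratio for $f$ over $g$ of agent $j$'s information in period $t$. By Lemma~\ref{lem:conf}, there is a constant $\kappa$ such that $a^j_t\ne a_f$ implies $\Lambda^j_t\le\kappa$ almost surely. Thus, for any event $X$ determined by her information,
\begin{equation}\label{eq:swap}
\PP_f(X\cap\{a^j_t\ne a_f\})\le e^\kappa\,\PP_g(X).
\end{equation}
Let $E^v_{f,t}$ be the event that more than half of village $v$ take $a_f$ in period $t$. The next lemma shows that, for a village, the factor $e^\kappa$ in~\eqref{eq:swap} becomes exponentially small.

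\begin{lemma}\label{lem:village}
Let $0<\eta<\rbdd/4$, $\Gamma>0$, and $\nu>4\Gamma/\min\{\eta,c_\eta\}$. For all large $t$, the following holds for every width, equilibrium, and village $v$. If $X$ is determined by the actions that $v$ sees before period $t$, then
\[
\PP_f(X\setminus E^v_{f,t})\le e^{-(m_{f,g}-3\eta)t}\,\PP_g(X)+e^{-\Gamma t}.
\]
\end{lemma}

\begin{proof}
All members of $v$ see the same history $H$ of actions before period $t$, which includes their own. For a value $h$ of positive probability and a member $j$, let $S^j(h)$ be the set of her signal sequences that reproduce her actions in $h$. Let $O(h)$ be the event that the adjacent villages act as in $h$ when the members of $v$ are forced to act as in $h$. It depends only on finitely many signals of agents outside $v$. By induction over periods,
\[
\{H=h\}=O(h)\cap\bigcap_{j\in v}\{x^j\in S^j(h)\}.
\]
Define
\[
\lambda(h)=\log\frac{\PP_f(H=h)}{\PP_g(H=h)},\qquad\lambda_j(h)=\log\frac{\mu_f(S^j(h))}{\mu_g(S^j(h))}.
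\]
The product structure has two consequences. First,
\begin{equation}\label{eq:llr}
\Lambda^j_t=L^j_{f,g,t}+\lambda(H)-\lambda_j(H).
\end{equation}
Second, for any set $J$ of members, $\EE_g[\exp\sum_{j\in J}\lambda_j(H)]=1$. Indeed, $\PP_g(H=h)\exp\sum_{j\in J}\lambda_j(h)$ is the probability of $h$ when the agents in $J$ draw their signals from $\mu_f$ and all others draw theirs from $\mu_g$.

Let $Y$ be the event that at least $\nu/4$ members have $\lambda_j(H)>\eta t$. Markov's inequality and a union bound over $J$ give $\PP_g(Y)\le2^\nu e^{-\nu\eta t/4}$. Every member observes $Y$, so~\eqref{eq:swap} yields
\[
\PP_f(Y\setminus E^v_{f,t})\le\nu e^\kappa2^\nu e^{-\nu\eta t/4}.
\]
Let $Z$ be the event that at least $\nu/4$ members have $L^j_{f,g,t}\le(m_{f,g}-\eta)t$. By Lemma~\ref{lem:basic}, $\PP_f(Z)\le2^\nu e^{-\nu c_\eta t/4}$. For large $t$, the last two bounds sum to at most $e^{-\Gamma t}$.

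Outside $E^v_{f,t}\cup Y\cup Z$, some member $j$ has $a^j_t\ne a_f$, $\lambda_j(H)\le\eta t$, and $L^j_{f,g,t}>(m_{f,g}-\eta)t$. By~\eqref{eq:llr}, for large $t$,
\[
\lambda(H)\le\kappa-(m_{f,g}-2\eta)t\le-(m_{f,g}-3\eta)t.
\]
The histories in $X$ with this property have total $\PP_f$-probability at most $e^{-(m_{f,g}-3\eta)t}\PP_g(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
For given $\nu$ and $\delta$, let $\bar p_t$ be the supremum of $p_t$ over all widths $w\ge4t$ and all equilibria. Let $q_{f,t}$ be the supremum of $1-\PP_f(E^v_{f,t})$ over the same widths and equilibria and all villages $v$. Put
\[
\rho=\liminf_t-\tfrac1t\log\bar p_t,\qquad\rho_f=\liminf_t-\tfrac1t\log q_{f,t}.
\]
It suffices to show that $\rho>r$. In period $t+1$, a member of $v$ can estimate the state as $f$ if $E^v_{f,t}$ occurred and as $g$ otherwise. By Lemma~\ref{lem:conf}, $\bar p_{t+1}\le\max\{q_{f,t},q_{g,t}\}/\xi$, and so
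\begin{equation}\label{eq:rho}
\rho\ge\min\{\rho_f,\rho_g\}.
\end{equation}

\step{Case (a).} Let $\Gamma=m_{f,g}+m_{g,f}$. Choose $0<\eta<\rbdd/4$ with $r<\Gamma/2-3\eta$, and take $\nu$ as in Lemma~\ref{lem:village}. Applying the lemma to the sure event gives $q_{g,t}\le2e^{-(m_{g,f}-3\eta)t}$ for large $t$, and likewise $\rho_f>0$. For adjacent villages $v'$ and $v''$, apply it again with $X=E^{v'}_{f,t-1}$. As $\PP_g(X)\le q_{g,t-1}$, there is a constant $C$ such that, for large $t$,
\begin{equation}\label{eq:follow}
\PP_f\bigl(E^{v'}_{f,t-1}\setminus E^{v''}_{f,t}\bigr)\le Ce^{-(\Gamma-6\eta)t}.
\end{equation}

Fix a village $v$, let $s=\lfloor t/2\rfloor$, and consider the four villages at distance $t-s$ from $v$ along the first two coordinate axes. Since $w\ge4t$, their pairwise distances are $2(t-s)\ge2s$. A village's actions in period $s$ depend only on signals received within distance $s-1$. So the period-$s$ actions of these four villages are independent given the state.

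Suppose that $E^v_{f,t}$ fails. Then either none of the four villages has a majority for $a_f$ in period $s$, or such a majority fails to advance by one step per period along a straight path to $v$. The second possibility requires one of at most $4t$ events of the form in~\eqref{eq:follow}, each in a period after $s$. Therefore
\[
q_{f,t}\le q_{f,s}^4+4tCe^{-(\Gamma-6\eta)s}.
\]
It follows that $\rho_f\ge\min\{2\rho_f,\Gamma/2-3\eta\}$. As $\rho_f>0$, we obtain $\rho_f\ge\Gamma/2-3\eta>r$. The same holds for $\rho_g$, and~\eqref{eq:rho} completes this case.

\step{Case (b).} Let $\Gamma=r+1$, fix $0<\eta<\rbdd/4$, and take $\nu$ as in Lemma~\ref{lem:village}. Suppose for contradiction that $\rho<\Gamma$. Fix $\beta\in(0,\frac14)$, let $t$ be large, and put $s=t-\lceil\beta t\rceil\ge t/2$. Call agent $j$ \emph{informed} if $L^j_{f,g,s}\ge\Gamma t$.

An agent is informed if exactly one of her first $s$ log-likelihood ratios exceeds $\Gamma t$ and the others have a nonnegative sum. Since $\ell_{f,g}$ has a finite positive mean in state $f$, we have $s\,\PP_f(\ell_{f,g}>\Gamma t)\to0$ and $\PP_f(L^j_{f,g,s-1}\ge0)\to1$. So in state $f$, each agent is informed with probability at least $\frac s2(\Gamma t)^{-\alpha}$, independently of the others.

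Fix a village $v$. The villages within distance $\beta t$ of $v$ contain order $t^d$ agents. The probability that none of them is informed is thus at most $\exp(-c't^{d+1-\alpha})$ for some $c'>0$. This is at most $e^{-\Gamma t}$ for large $t$, because $\alpha<d$. By~\eqref{eq:swap} and Lemma~\ref{lem:basic}(a), a given agent is informed and fails to take $a_f$ in period $s$ with probability at most $e^{\kappa-\Gamma t}$. Hence, except with probability $e^{-\Gamma t+o(t)}$, some agent within distance $\beta t$ of $v$ takes $a_f$ in period $s$.

Let $s<t'\le t$, let $v'$ and $v''$ be equal or adjacent villages, and let $X$ be the event that some member of $v'$ takes $a_f$ in period $t'-1$. Then $\PP_g(X)\le\nu\bar p_{t'-1}/\pmin$. Since $m_{f,g}-3\eta\ge\eta$, Lemma~\ref{lem:village} gives
\[
\PP_f\bigl(X\setminus E^{v''}_{f,t'}\bigr)\le\exp\bigl(-\min\{\rho+\eta,\Gamma\}\,t'+o(t)\bigr).
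\]
There are polynomially many such events within distance $\beta t$ of $v$. If none of them occurs, the action $a_f$ spreads by one village per period and persists wherever it has arrived, so $E^v_{f,t}$ occurs. Thus $\rho_f\ge(1-\beta)\min\{\rho+\eta,\Gamma\}$, and the same holds for $\rho_g$. Letting $\beta\to0$ in~\eqref{eq:rho} gives $\rho\ge\min\{\rho+\eta,\Gamma\}>\rho$, a contradiction. So $\rho\ge\Gamma>r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:butterfly}]
Fix an integer $b\ge3$ with $b^\epsilon>2$, and let $h$ be large. We use the wrapped butterfly network. Its agents are the pairs $(l,z)$ of a level $l\in\ZZ/h\ZZ$ and a string $z\in\{1,\dots,b\}^{\ZZ/h\ZZ}$. Besides herself, agent $(l,z)$ observes the $b$ agents $(l-1,z')$ for which $z'$ agrees with $z$ outside coordinate $l$. This network is strongly connected, has degree $b+1$, and has $n=hb^h$ agents.

Paths of length less than $h$ that start at level $l-1$ leave coordinate $l$ unchanged. So for $t\le h$, the period-$t$ actions of the $b$ observed agents depend on disjoint sets of signals. Applying Lemmas~\ref{lem:basic}(c) and~\ref{lem:conf} to the estimate that follows their majority gives
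\[
p_{t+1}\le\xi^{-1}2^b(p_t/\pmin)^{b/2}.
\]
Hence $Cp_{t+1}\le(Cp_t)^{b/2}$ for a constant $C\ge1$ that does not depend on $h$. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:conf}, there is a period $t_1$, also independent of $h$, with $Cp_{t_1}\le1/e$. For $t>h$, each agent can use her own period-$h$ action as an estimate, so $p_t\le p_h/\xi$. Altogether,
\[
p_t\le\xi^{-1}\exp\bigl(-(b/2)^{\min\{t,h\}-t_1}\bigr)\qquad\text{for }t\ge t_1.
\]
For a suitable $\tau$ independent of $h$, this is at most $e^{-rt}$ on $[\tau,h]$. For large $h$, it is also at most $e^{-rt}$ on $[h,n^{1-\epsilon}]$, because $n^{1-\epsilon}/(b/2)^h\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} Brandl, F. (2026). The social learning barrier. \emph{Econometrica} 94(6), 1991--2024. arXiv:2504.12136.
\bibitem{BFMM} Bu\v{s}i\'c, A., N. Fat\`es, J. Mairesse, and I. Marcovici (2013). Density classification on infinite lattices and trees. \emph{Electronic Journal of Probability} 18.
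\bibitem{DZ} Dembo, A. and O. Zeitouni (2010). \emph{Large Deviations Techniques and Applications}. Springer.
\bibitem{G} G\'acs, P. (2001). Reliable cellular automata with self-organization. \emph{Journal of Statistical Physics} 103, 45--267.
\bibitem{HMST} Harel, M., E. Mossel, P. Strack, and O. Tamuz (2021). Rational groupthink. \emph{Quarterly Journal of Economics} 136(1), 621--668.
\bibitem{HST} Huang, W., P. Strack, and O. Tamuz (2024). Learning in repeated interactions on networks. \emph{Econometrica} 92(1), 1--27.
\bibitem{KT} Kanoria, Y. and O. Tamuz (2013). Tractable Bayesian social learning on trees. \emph{IEEE Journal on Selected Areas in Communications} 31(4), 756--765.
\bibitem{L} Liu, S. L. (2026). Faster than autarky. arXiv:2612.00118.
\bibitem{MST14} Mossel, E., A. Sly, and O. Tamuz (2014). Asymptotic learning on Bayesian social networks. \emph{Probability Theory and Related Fields} 158, 127--157.
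\bibitem{MST15} Mossel, E., A. Sly, and O. Tamuz (2015). Strategic learning and the topology of social networks. \emph{Econometrica} 83(5), 1755--1794.
\bibitem{P} Peleg, D. (2000). \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM.
\bibitem{R} Rospuskova, O. (2026). Learning faster by watching others. arXiv:2612.04712.
\bibitem{T} Toom, A. (1980). Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, 549--575. Dekker.
\bibitem{WS} Wolff, R. and A. Schuster (2004). Association rule mining in peer-to-peer systems. \emph{IEEE Transactions on Systems, Man, and Cybernetics, Part B} 34(6), 2426--2438.
\bibitem{YI} Yamamoto, H. and K. Itoh (1979). Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback. \emph{IEEE Transactions on Information Theory} 25(6), 729--733.
\end{thebibliography}

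\end{document}
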